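\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\mng}{mng}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\x}{{\bf x}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title{\bf Finite determinacy of ideals by an explicit perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greuel and Pham proved that, over an infinite field $K$, an ideal of positive dimension in $K[[x_1,\ldots,x_s]]$ is finitely contact determined exactly when it defines an isolated complete intersection singularity. Svoray recently extended this to finite fields by means of Poonen's Bertini theorem. We give a short, elementary proof which is the same for all fields. It adds one explicit system of forms to a truncation of the generators and applies the Nullstellensatz to the terms of highest degree. No generic choice, deformation or Bertini theorem is involved. The determinacy bounds and their semicontinuity are proved as well.
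\end{abstract}

\section{Introduction}

We fix a field $K$, of any characteristic and cardinality, and write
\[R:=K[[\x]]=K[[x_1,\ldots,x_s]],\qquad \m:=\langle x_1,\ldots,x_s\rangle,\qquad s\ge1.\]
Let $A=[a_1\ \ldots\ a_m]^T\in\m R^m$, $m\ge 1$, be a column matrix. Its entries generate an ideal $\langle A\rangle$, their least order is $\ord(A)$, and $\Jac(A)=[\partial a_i/\partial x_\nu]$ is their $m\times s$ Jacobian matrix. The columns $U\cdot\phi(A)$, with $U\in GL(m,R)$ and $\phi\in\Aut_K(R)$, are said to be {\it left--right equivalent} to $A$. We call $A$ {\it $k$-determined} if every $B\equiv A \bmod \m^{k+1}$ is of this form, and {\it finitely determined} if this holds for some $k$. We put
\[\Sigma(A):=\langle A\rangle+I_m(\Jac(A)),\qquad
\tilde T^e_A:=\langle A\rangle R^m+\Jac(A)R^s,\qquad
\tau(A):=\dim_K R^m/\tilde T^e_A,\]
where $I_m$ stands for the ideal of $m\times m$ minors, which is zero if $m>s$.

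Suppose that the entries of $A$ generate the ideal $I$ minimally, and write $\mng(I):=m$, $\tau(I):=\tau(A)$ and $\ord(I):=\ord(A)$. Then $I$ is {\it contact $k$-determined} if $R/\langle B\rangle\cong R/I$ as $K$-algebras for all $B\equiv A\bmod\m^{k+1}$, and {\it finitely contact determined} if this holds for some $k$. The ring $R/I$ is an {\it isolated complete intersection singularity} (ICIS) if $\dim R/I=s-m$ and $\Sigma(A)$ contains a power of $\m$. Two minimal generating columns differ by a factor in $GL(m,R)$, so these notions depend only on $I$. The zero ideal is trivially finitely determined and an ICIS, and we leave it aside.

The infinitesimal characterization of finite determinacy goes back to Mather \cite{Mat68}; for fields of characteristic $0$ see \cite{CS97}. In positive characteristic, sufficient conditions were given for hypersurfaces in \cite{GK90} and \cite{BGM12}, and for matrices in \cite{GP18}. Necessity is harder there, because orbit maps can be inseparable. The purpose of this paper is a simple and self-contained proof of the next two theorems.

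\begin{Theorem}\label{intro columns}
A column matrix $A\in\m R^m$ is finitely determined if and only if $\tau(A)<\infty$.
\end{Theorem}

\begin{Theorem}\label{intro ideals}
A proper ideal $I\subset R$ is finitely contact determined if and only if $\dim R/I=0$ or $R/I$ is an ICIS.
\end{Theorem}

The full statements, with determinacy bounds, are Theorem \ref{columns}, Theorem \ref{ideals} and Corollary \ref{deformation}. For infinite $K$ they are the main results of Greuel and Pham \cite[Theorems 3.5 and 4.6]{GP19}. The necessity over finite fields was posed as a problem in \cite{GP19} and proved by Svoray \cite{Svo26}. His work also covers matrices of any size, which we do not treat.

In both papers, as here, necessity is obtained by finding one good column with the same $k$-jet as $A$. Greuel and Pham join $A$ to a homogeneous ICIS by a one-parameter family. They prove a semicontinuity theorem for modules over $K[t][[\x]]$ by primary decomposition and then pick a general member of the family. The complete intersection property comes from a separate theorem on heights. Svoray chooses the equations one after the other, by a dimension count on incidence varieties if $K$ is infinite, and by Poonen's Bertini theorem with Taylor conditions \cite{Poo04} if $K$ is finite.

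We simply write the column down:
\begin{equation}\label{formula}
b_i=\jet_k(a_i)+\sum_{P(\theta)=0}\theta^{\,i-1}\,(x_1+\theta x_2+\cdots+\theta^{s-1}x_s)^N,\qquad i=1,\ldots,m.
\end{equation}
Here $\jet_k$ is truncation after degree $k$, the polynomial $P\in K[t]$ is separable of degree $s$, and $N>k$ is non-zero in $K$. The added forms should be viewed as the highest degree parts of the polynomials $b_i$. They rule out singular points at infinity, so the affine scheme $b_1=\cdots=b_m=0$ has only finitely many singular points, whatever $A$ is.

\begin{Remark}
The ingredients have precedents. After a linear change of coordinates over $\bar K$, the forms in \eqref{formula} are diagonal forms of the kind used in \cite[Proposition 3.2]{GP19}, and we check their smoothness in the same way. Twisting Fermat equations by Galois descent is a known device, see \cite{Bru04}. Leading terms for a degree ordering serve in \cite[Theorem 2.6]{GP19} to compute the height of $\langle A\rangle$. For a single function it is a familiar fact that adding $\sum x_\nu^N$ to a polynomial of lower degree leaves finitely many critical points; it is used, for instance, in \cite{MS26}. Our contribution is to apply the highest degree argument to the equations and Jacobian minors of \eqref{formula} together. This replaces semicontinuity and both Bertini arguments.
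\end{Remark}

Section \ref{necessary} contains the proof of necessity. In Section \ref{column section} we prove sufficiency by the usual successive approximation and deduce Theorem \ref{intro columns}. Section \ref{ideal section} passes to ideals. Beyond linear algebra we use only the Nullstellensatz, Nakayama's lemma, Krull's height theorem and the formal inverse function theorem.

\section{A necessary finite determinacy criterion by forms of highest degree}\label{necessary}

Let $\bar K$ be an algebraic closure of $K$. We begin with the forms occurring in \eqref{formula}.

\begin{Lemma}\label{forms}
Let $N\ge2$ be an integer which is non-zero in $K$. There are forms $g_1,g_2,\ldots\in K[\x]$ of degree $N$ with the following properties.
\begin{enumerate}
\item[(a)] The forms $g_1,\ldots,g_s$ have no common zero in $\bar K^s\smallsetminus\{0\}$.
\item[(b)] For each $m\ge 1$, the Jacobian matrix of $g_1,\ldots,g_m$ has rank $m$ at each of their common zeros in $\bar K^s\smallsetminus\{0\}$.
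\end{enumerate}
\end{Lemma}

\begin{proof}
Take a monic $P\in K[t]$ of degree $s$ with distinct roots $\theta_1,\ldots,\theta_s\in\bar K$, for example $t^s-1$ if $s\ne0$ in $K$, and $t^s-t$ otherwise. With the convention $0^0=1$, put
\[y_j:=\sum_{\nu=1}^s\theta_j^{\,\nu-1}x_\nu,\qquad g_i:=\sum_{j=1}^s\theta_j^{\,i-1}y_j^N.\]
The coefficients of $g_i$ are symmetric polynomials in the roots of $P$, so $g_i\in K[\x]$.

Any $m$ or fewer columns of the $m\times s$ Vandermonde matrix $V=[\theta_j^{\,i-1}]$ are linearly independent. The case $m=s$ shows that $y_1,\ldots,y_s$ are linear coordinates on $\bar K^s$. In these coordinates
\[[g_1\ \ldots\ g_m]^T=V\cdot[y_1^N\ \ldots\ y_s^N]^T,\qquad
\Big[\frac{\partial g_i}{\partial y_j}\Big]=N\cdot V\cdot\diag(y_1^{N-1},\ldots,y_s^{N-1}).\]
A common zero $y\ne0$ of $g_1,\ldots,g_m$ gives a non-trivial relation among the columns of $V$, so it has more than $m$ non-zero coordinates. For $m=s$ this is impossible, which proves (a). In general, $m$ of these coordinates yield $m$ independent columns of the Jacobian matrix, which proves (b).
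\end{proof}

\begin{Example}
For $K=\mathbb F_2$, $s=4$ and $m=2$, the diagonal forms required in \cite{GP19} do not exist \cite[Example 3.3]{GP19}. The lemma gives $g_i=\sum_{\theta\in\mathbb F_4}\theta^{i-1}(x_1+\theta x_2+\theta^2x_3+\theta^3x_4)^N$ with $N$ odd.
\end{Example}

The next lemma is standard. The zero polynomial counts as a form of any degree.

\begin{Lemma}\label{top}
Let $h_1,\ldots,h_l\in K[\x]$ be forms of degrees $d_1,\ldots,d_l$ without common zero in $\bar K^s\smallsetminus\{0\}$, and let $f_i\in K[\x]$ satisfy $\deg(f_i-h_i)<d_i$. Then $\langle f_1,\ldots,f_l\rangle R$ contains a power of $\m$.
\end{Lemma}

\begin{proof}
By the Nullstellensatz there is an $e$ such that every monomial of degree $d\ge e$ equals $\sum c_ih_i$ for suitable forms $c_i\in K[\x]$ of degree $d-d_i$. Subtracting $\sum c_if_i$ from the monomial leaves a polynomial of degree $<d$. By induction, $K[\x]/\langle f_1,\ldots,f_l\rangle$ is spanned by the finitely many monomials of degree $<e$. Hence, for each $\nu$, the ideal $\langle f_1,\ldots,f_l\rangle$ contains a non-zero polynomial in $x_\nu$ alone. In $R$ such a polynomial is a unit times a power of $x_\nu$.
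\end{proof}

We also need that $\Sigma$ is compatible with isomorphisms. This too is well known; the first half of the proof is the lifting lemma \cite[Lemma I.1.23]{GLS07}.

\begin{Lemma}\label{invariance}
If $A,B\in\m R^m$ and $R/\langle A\rangle\cong R/\langle B\rangle$ as $K$-algebras, then $\Sigma(B)\subset\phi(\Sigma(A))$ for some $\phi\in\Aut_K(R)$.
\end{Lemma}

\begin{proof}
Write $I=\langle A\rangle$, $J=\langle B\rangle$, and let $\alpha:R/I\to R/J$ be an isomorphism. Choose generators $u_1,\ldots,u_s$ of $\m$ such that $u_1,\ldots,u_e$ give a basis of $\m/(\m^2+I)$ and the others lie in $I$. For $i\le e$ lift $\alpha(u_i+I)$ to $v_i\in\m$. These lifts give a basis of $\m/(\m^2+J)$, so they can be completed by elements of $J$ to generators $v_1,\ldots,v_s$ of $\m$. The automorphism $\phi$ with $\phi(u_i)=v_i$ lifts $\alpha$, hence $\phi(I)=J$.

Thus $B=C\cdot\phi(A)$ for some $m\times m$ matrix $C$ over $R$. The product and chain rules give
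\[\Jac(B)\equiv C\cdot\phi(\Jac(A))\cdot\Jac(\phi(\x))\mod J.\]
By the Cauchy--Binet formula, $I_m(\Jac(B))\subset J+\phi\big(I_m(\Jac(A))\big)=\phi(\Sigma(A))$.
\end{proof}

\begin{Theorem}\label{necessity}
Let $A\in\m R^m$ and $k\ge1$, and assume that $R/\langle B\rangle\cong R/\langle A\rangle$ as $K$-algebras for all $B\equiv A\bmod\m^{k+1}$. Then $\Sigma(A)$ contains a power of $\m$, and $\dim R/\langle A\rangle=\max\{s-m,0\}$.
\end{Theorem}

\begin{proof}
Choose $N>k$ non-zero in $K$ and forms $g_i$ as in Lemma \ref{forms}. Let $B$ be the column with entries
\[b_i:=\jet_k(a_i)+g_i,\qquad i=1,\ldots,m.\]
Then $B\equiv A\bmod\m^{k+1}$. By the assumption and Lemma \ref{invariance}, it suffices to prove both assertions for $B$.

Each $b_i$ is $g_i$ plus terms of degree $<N$. So each $m\times m$ minor of $\Jac(B)$ is the corresponding Jacobian minor of $g_1,\ldots,g_m$, a form of degree $m(N-1)$, plus terms of degree $<m(N-1)$. By Lemma \ref{forms}(b), the forms $g_1,\ldots,g_m$ and their Jacobian minors have no common zero in $\bar K^s\smallsetminus\{0\}$. By Lemma \ref{top}, $\Sigma(B)$ contains a power of $\m$.

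If $m\ge s$, Lemmas \ref{forms}(a) and \ref{top} show that $\langle b_1,\ldots,b_s\rangle R$ is $\m$-primary, so $\dim R/\langle B\rangle=0$. If $m<s$, they show that $b_1,\ldots,b_m,g_{m+1},\ldots,g_s$ is a system of parameters of $R$, so $\dim R/\langle B\rangle=s-m$.
\end{proof}

\section{Finite determinacy of column matrices}\label{column section}

The following sufficient condition is a case of \cite[Theorem 3.2]{GP18}, and the method is that of \cite{GK90} and \cite{BGM12}. We include a direct proof.

\begin{Proposition}\label{sufficiency}
Let $A\in\m R^m$ and $c\ge0$ satisfy $\m^cR^m\subset\tilde T^e_A$. Then $A$ is $(2c-\ord(A)+2)$-determined.
\end{Proposition}

\begin{proof}
Clearly $A\neq0$. Put $o:=\ord(A)$ and $r:=c-o+3$. From $\tilde T^e_A\subset\m^{o-1}R^m$ we get $c\ge o-1$, that is, $r\ge2$. Given $B\equiv A\bmod\m^{c+r}$, we solve
\begin{equation}\label{equation}
(1+C)\cdot A(\x+\xi)=B
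\end{equation}
for an $m\times m$ matrix $C$ and a vector $\xi\in R^s$, both with entries in $\m^r$. This suffices, since $c+r=2c-o+3$, the matrix $1+C$ is invertible, and $\x\mapsto\x+\xi$ defines an automorphism of $R$.

Suppose that $(C,\xi)$ solves \eqref{equation} modulo $\m^{c+n}$ for some $n\ge r$. For $n=r$ the pair $(0,0)$ does. Since $\m^{c+n}R^m\subset\m^n\tilde T^e_A$, we can write
\[B-(1+C)\cdot A(\x+\xi)=D\cdot A+\Jac(A)\cdot\eta\]
with a matrix $D$ and a vector $\eta$ whose entries lie in $\m^n$. Modulo $\m^{n+r+o-2}=\m^{c+n+1}$ we have
\[A(\x+\xi+\eta)\equiv A(\x+\xi)+\Jac(A)\cdot\eta.\]
Indeed, expand each monomial of $A$. Every term in the difference of the two sides is a product of at least $o$ factors from $\m$, of which one is an entry of $\eta$ and another is an entry of $\xi$ or $\eta$. Moreover, $C\cdot\Jac(A)\cdot\eta$ and $D\cdot(A(\x+\xi+\eta)-A)$ have order at least $n+r+o-1$. Hence, modulo $\m^{c+n+1}$,
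\[(1+C+D)\cdot A(\x+\xi+\eta)\equiv(1+C)\cdot A(\x+\xi)+\Jac(A)\cdot\eta+D\cdot A=B.\]
So we may continue with $(C+D,\xi+\eta)$ and $n+1$. The corrections tend to $0$ in the $\m$-adic topology, and the limit solves \eqref{equation}.
\end{proof}

To express the bound by $\tau(A)$, note that for a finitely generated $R$-module $M$ and $d\ge0$,
\begin{equation}\label{nakayama}
\dim_K M/\m^{d+1}M\le d\quad\Longrightarrow\quad\m^dM=0.
\end{equation}
In fact, one of the $d+1$ quotients $\m^iM/\m^{i+1}M$, $0\le i\le d$, must vanish, and Nakayama's lemma applies.

\begin{Theorem}\label{columns}
For $A\in\m R^m$, these three conditions are equivalent:
\begin{enumerate}
\item $A$ is finitely determined.
\item $\Sigma(A)$ contains a power of $\m$.
\item $\tau(A)<\infty$.
\end{enumerate}
They imply that $A$ is $(2\tau(A)-\ord(A)+2)$-determined and that $\dim R/\langle A\rangle=\max\{s-m,0\}$.
\end{Theorem}

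\begin{proof}
Left--right equivalent columns define isomorphic algebras, so Theorem \ref{necessity} gives $1\Rightarrow2$ and the dimension. By Cramer's rule $\Sigma(A)R^m\subset\tilde T^e_A$, which gives $2\Rightarrow3$. If 3 holds, then $\m^{\tau(A)}R^m\subset\tilde T^e_A$ by \eqref{nakayama}, and Proposition \ref{sufficiency} gives 1 with the stated bound.
\end{proof}

\begin{Remark}
The tangent image $\langle A\rangle R^m+\m\cdot\Jac(A)R^s$ has codimension at most $s$ in $\tilde T^e_A$. Condition 3 therefore says that it has finite codimension in $R^m$, which is the formulation of \cite[Theorem 1.4]{GP19}.
\end{Remark}

\section{Contact determinacy of ideals}\label{ideal section}

We can now prove the detailed form of Theorem \ref{intro ideals}.

\begin{Theorem}\label{ideals}
Let $K$ be any field and let $0\ne I\subset\m$ be an ideal.
\begin{enumerate}
\item When $\dim R/I=0$, the ideal $I$ is finitely contact determined.
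\item When $\dim R/I>0$, these three conditions are equivalent:
\begin{enumerate}
\item[(i)] $I$ is finitely contact determined.
\item[(ii)] $\tau(I)<\infty$.
\item[(iii)] $R/I$ is an ICIS.
\end{enumerate}
\end{enumerate}
In either case, a finitely contact determined $I$ is contact $(2\tau(I)-\ord(I)+2)$-determined.
\end{Theorem}

\begin{proof}
Let the entries of $A\in\m R^m$ generate $I$ minimally. If $A$ is $k$-determined, then $I$ is contact $k$-determined, because $B=U\cdot\phi(A)$ implies $\langle B\rangle=\phi(I)$.

1. Here $\Sigma(A)\supset I$ contains a power of $\m$. Theorem \ref{columns} gives the assertion and the bound.

2. Theorem \ref{necessity} gives (i) $\Rightarrow$ (iii), since $\dim R/I=\max\{s-m,0\}$ is positive and thus equals $s-m$. Theorem \ref{columns} gives (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) and the bound.
\end{proof}

It remains to see how the bound behaves under deformation. As in \cite[Remark 4.5]{GP19}, a complete intersection is deformed by perturbing a minimal generating column $A\in\m R^m$. Let $\Lambda$ be a commutative ring and $F\in\Lambda[[\x]]^m$. For $\p\in\Spec\Lambda$ with residue field $\kappa(\p)$, let $F_\p$ be the image of $F$ in $\kappa(\p)[[\x]]^m$. We call $F$ a {\it deformation} of $A$ at $\p_0$ if $\kappa(\p_0)=K$ and $F_{\p_0}=A$. The setting of \cite{GP19} is $\Lambda=K[t]$. Semicontinuity of $\tau$ over general Noetherian bases is due to Greuel and Pfister \cite{GPf21}, \cite{GPf26}; the case needed here follows directly from \eqref{nakayama}.

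\begin{Corollary}\label{deformation}
Let $R/I$ be an ICIS of positive dimension, and let $F$ be a deformation at $\p_0$ of a minimal generating column of $I$. Then $\p_0$ has an open neighborhood $W$ such that every proper ideal $J=\langle F_\p\rangle$ with $\p\in W$ defines an ICIS of the same dimension, with $\tau(J)\le\tau(I)$. Such a $J$ is contact $(2\tau(I)+1)$-determined, and contact $2\tau(I)$-determined if $\ord(J)\ge2$.
\end{Corollary}

\begin{proof}
Put $d:=\tau(I)$ and $S:=\Lambda[[\x]]/\langle\x\rangle^{d+1}$, a free $\Lambda$-module of finite rank. Then
\[M:=S^m\big/\big(\langle F\rangle S^m+\Jac(F)S^s\big)\]
is the cokernel of a finite matrix over $\Lambda$. On some open neighborhood $W$ of $\p_0$, the rank of this matrix is at least its rank at $\p_0$. Hence $\dim_{\kappa(\p)}M\otimes_\Lambda\kappa(\p)\le d$ for $\p\in W$. Now $M\otimes_\Lambda\kappa(\p)$ is the reduction of $\kappa(\p)[[\x]]^m/\tilde T^e_{F_\p}$ modulo $\langle\x\rangle^{d+1}$. So \eqref{nakayama} gives $\tau(F_\p)\le d$.

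If $J$ is proper, Theorem \ref{columns} over $\kappa(\p)$ shows that $\dim\kappa(\p)[[\x]]/J=s-m>0$. By Krull's height theorem the $m$ entries of $F_\p$ then generate $J$ minimally, and so $\tau(J)=\tau(F_\p)\le d$. By Theorem \ref{ideals}, $J$ defines an ICIS and is contact $(2d-\ord(J)+2)$-determined.
\end{proof}

\end{document}
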